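\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\oa}{\overline a}
\newcommand{\oc}{\overline c}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Div}{Div}
\numberwithin{equation}{section}

\title[Smoothing for the Landau equation without an energy bound]{$C^\infty$ smoothing for the inhomogeneous Landau equation under a mass bound or a Prodi--Serrin condition}
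\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatially inhomogeneous Landau equation with soft potentials, for large, well-distributed initial data with Gaussian decay in velocity. For moderately soft potentials, we prove that the solution stays smooth as long as the mass density alone is bounded above. For all soft potentials, we prove regularity criteria of Prodi--Serrin type in $L^q_tL^\infty_xL^p_v$, with no weight below the critical line and with an explicit weight on it. In the Coulomb case, a bound in $L^\infty_{t,x}L^p_v$ for one $p>3/2$ is enough, with no assumption on any hydrodynamic quantity. The main step is to rule out vacuum when the diffusion matrix is not known to be bounded. For this we use a bilinear estimate derived from Serre's compensated integrability.
\end{abstract}

\maketitle

\section{Introduction}

The phase space density $f(t,x,v)\geq 0$ of a collisional plasma is governed by the Landau equation
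\begin{equation}\label{e:main}
\partial_t f+v\cdot\nabla_x f=Q_L(f,f):=\nabla_v\cdot\int_{\R^d}a(v-w)\,[f(w)\nabla f(v)-f(v)\nabla f(w)]\dd w,
\end{equation}
where $a(z)=|z|^{\gamma+2}\Pi(z)$ and $\Pi(z)$ is the orthogonal projection onto $z^\perp$. We take $x,v\in\R^d$ with $d\geq2$, and $\gamma\in[-d,0)$. This range includes moderately soft potentials ($\gamma>-2$), very soft potentials ($\gamma\leq-2$), and the Coulomb case $d=3$, $\gamma=-3$. We mostly use the nondivergence form
\begin{equation}\label{e:nondiv}
\partial_t f+v\cdot\nabla_x f=\tr(\oa D_v^2f)+\oc f,\qquad \oa=a*_vf,\qquad \oc=-\partial_{v_iv_j}\oa_{ij}=c[f].
\end{equation}
Here $c[h]$ is a positive multiple of $|\cdot|^\gamma*h$ if $\gamma>-d$, and of $h$ if $\gamma=-d$.

It is not known whether large solutions can become singular. Henderson and Snelson \cite{HS} showed that for $\gamma\in(-2,0)$ they cannot, provided the mass, energy, and entropy densities
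\[
\rho_f=\int_{\R^d}f\dd v,\qquad \int_{\R^d}|v|^2f\dd v,\qquad \int_{\R^d}f\log f\dd v
\]
are bounded above and $\rho_f$ is bounded below. For $\gamma\leq-2$, they also assume bounds on a higher moment and on $\|f\|_{L^\infty}$. Their result is recalled as Theorem \ref{t:HS} below. Our goal is to replace all of these conditions by a bound on a single norm
\[
\|f\|_{q,p}:=\Big\|\sup_{x\in\R^d}\|f(t,x,\cdot)\|_{L^p(\R^d)}\Big\|_{L^q(0,T)}.
\]

We work with solutions that are regular before a possible singular time $T<\infty$. The condition on the initial data in the next definition comes from \cite{HST1}. It allows vacuum regions, and it holds for all continuous, nonzero data that are periodic in $x$.

\begin{definition}\label{d:solution}
A \emph{solution on $[0,T)$} is a continuous function $f:[0,T)\times\R^{2d}\to[0,\infty)$ that is smooth and solves \eqref{e:main} for $t>0$, with the following decay. For all $m\geq0$ and $0<t'<t''<T$, the function $\br v^mf$ is bounded on $[0,t'']\times\R^{2d}$, and $\br v^m\partial f$ is bounded on $[t',t'']\times\R^{2d}$ for every partial derivative $\partial$ of any order.

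The data $f_{\rm in}=f(0,\cdot,\cdot)$ are \emph{well-distributed} if there are $R_0,r_0,\delta_0>0$ such that for each $x\in\R^d$ one has $f_{\rm in}\geq\delta_0$ on $B_{r_0}(x_*)\times B_{r_0}(v_*)$ for some $x_*\in B_{R_0}(x)$ and $v_*\in B_{R_0}$.
\end{definition}

Our main result is the following. Set $\nu:=(2/d-2-\gamma)_+$.

\begin{theorem}\label{t:main}
Let $\gamma\in[-d,0)$, and let $f$ be a solution on $[0,T)$ with well-distributed initial data. Let $1\leq p\leq\frac d{d+\gamma}$ and $1<q\leq\infty$, and assume one of the following:
\begin{enumerate}
\item[\textup{(A)}] $\frac2q+\frac dp<d+2+\gamma$ and $\|f\|_{q,p}\leq K_0$.
\item[\textup{(B)}] $\frac2q+\frac dp=d+2+\gamma$, $q<\infty$, and $\|\br v^\sigma f\|_{q,p}\leq K_0$, where $\sigma=0$ if $p=1$ and $d\geq3$, and $\sigma=(1-\frac1q)\nu$ otherwise.
\item[\textup{(C)}] $\frac dp=d+2+\gamma$, $q=\infty$, $d\geq3$, and $\|(\br v^\sigma+\log(2+f))f\|_{\infty,p}\leq K_0$ for some $\sigma>\nu$.
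\end{enumerate}
Then for all $m\geq0$ and $\tau\in(0,T)$,
\begin{equation}\label{e:bounds}
f\leq C_m\br v^{-m}\ \text{ in }[0,T)\times\R^{2d},\qquad f\geq c_\tau>0\ \text{ in }[\tau,T)\times\R^d\times B_1.
\end{equation}
Apart from $m$ and $\tau$, the constants depend only on $d,\gamma,p,q,\sigma,K_0,T,R_0,r_0,\delta_0$, and the norms $\|\br v^nf_{\rm in}\|_{L^\infty}$, $n\geq0$.

If $f_{\rm in}\leq C_0e^{-\mu|v|^2}$ for some $C_0,\mu>0$, then $f$ extends to a function in $C^\infty((0,T]\times\R^{2d})$, and
\begin{equation}\label{e:pointwise}
|\partial_t^j\partial_x^\beta\partial_v^\eta f|\leq Ce^{-\mu'|v|^2}\quad\text{in }[\tau,T]\times\R^{2d}
\end{equation}
for all $j,\beta,\eta$. Here $\mu'>0$ depends on $\tau,C_0,\mu$ and the quantities above, and $C$ depends also on $j,\beta,\eta$.
\end{theorem}

The line $2/q+d/p=d+2+\gamma$ is critical in the following sense: on it, $\|f\|_{q,p}$ is invariant under $f\mapsto r^{d+2+\gamma}f(r^2t,r^3x,rv)$, which is the scaling of \eqref{e:main} that preserves the size of $\oa$. In three dimensions, the local theory of \cite{HST1} turns Theorem \ref{t:main} into a continuation criterion.

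\begin{corollary}\label{c:cont}
Let $d=3$, and let $f_{\rm in}\geq0$ be well-distributed, with $e^{\mu\br v^2}f_{\rm in}$ in the uniformly local space $H^4_{\rm ul}$ of \cite{HST1} for some $\mu>0$. If the solution has a finite maximal time of existence $T$, then \textup{(A)}, \textup{(B)}, and \textup{(C)} all fail. In particular:
\begin{enumerate}
\item[\textup{(a)}] If $\gamma\in(-2,0)$, then $\displaystyle\int_0^T\|\rho_f(t)\|_{L^\infty(\R^3)}^{2/(2+\gamma)}\dd t=\infty$.
\item[\textup{(b)}] If $\gamma=-2$, then the mass, energy, or entropy density is unbounded above.
\item[\textup{(c)}] If $\gamma=-3$, then $\|f\|_{q,p}=\infty$ whenever $2/q+3/p<2$.
\end{enumerate}
\end{corollary}

Thus, for moderately soft potentials, every singularity is an implosion of the mass density: the temperature and bulk velocity cannot blow up while $\rho_f$ stays bounded. We do not settle whether the three hydrodynamic bounds suffice when $\gamma<-2$, or whether the weights in (B) and (C) and the logarithm in (C) can be removed. Also, our constants depend on $T$, while those of \cite{HS} do not when $\gamma>-d/2-1$.

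\begin{remark}
Theorem \ref{t:main} applies to any weak solution that satisfies the hypotheses of \cite{HS} on each $[0,T']$ with $T'<T$, with constants that may degenerate as $T'\to T$. Indeed, by Theorem \ref{t:HS}, $f(t_0+\cdot)$ is a solution in our sense for every $t_0\in(0,T)$. Its initial data are Lipschitz, have Gaussian decay, and have mass density bounded below, so they are well-distributed.
\end{remark}

The proof of Theorem \ref{t:main} has three steps:
\begin{enumerate}
\item[1.] All velocity moments stay bounded after local integration in $x$. Hence fast particles can make $\oa$ large only on a small set of positions.
\item[2.] This small set cannot create a vacuum: all negative powers of $f$ are locally integrable, uniformly up to time $T$.
\item[3.] Moser's iteration, for coefficients whose upper and lower bounds are only integrable, gives pointwise bounds for $1/f$ and then for $f$.
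\end{enumerate}
The second step is the main new one. Earlier lower bounds for $f$ start from a pointwise upper bound for $\oa$, and when $\gamma>-2$ the mass density does not provide one.

\subsection{Related work}

The theorem of \cite{HS} builds on the H\"older estimate of Golse--Imbert--Mouhot--Vasseur \cite{GIMV} and the upper bounds of Cameron--Silvestre--Snelson \cite{CSS}. For $d=3$, Henderson--Snelson--Tarfulea \cite{HST1,HST2} removed the lower mass bound and the entropy bound. Their continuation criterion asks for bounded mass and energy if $\gamma\in(-2,0)$. If $\gamma\leq-2$, it asks for bounded mass and $\|f\|_{\infty,p}<\infty$ with $p>3/(3+\gamma)$, where $p=\infty$ for $\gamma=-3$.

For $\gamma\in[-3,-2]$, Snelson--Solomon \cite{SS} lowered the exponent to any $p>3/(5+\gamma)$. They also require a bounded mass density, and either a bounded moment of positive order or a polynomial weight in the $L^p_v$ norm. Each of the conditional bounds listed so far implies (A). Theorem \ref{t:main} removes the energy bound from \cite{HST1,HST2}, and the mass, moment, and weight from \cite{SS}. Case (C) reaches the exponent $p=3/(5+\gamma)$ up to a logarithm and a weight.

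Golding--Henderson--Silvestre \cite{GHS} proved that solutions continue while $\|\br v^{3+\gamma}f\|_{1,\infty}$ is finite. This criterion neither contains ours nor is contained in it. In the Coulomb case it is the endpoint $(q,p)=(1,\infty)$ of the critical line, and (B) covers the interior of that line. For very hard potentials, implosions have been constructed in \cite{BCGJVY}.

For the spatially homogeneous equation, criteria on the critical line, with weight $\br v^{|\gamma|}$, are due to Alonso--Bagland--Desvillettes--Lods \cite{ABDL}, and Guillen--Silvestre \cite{GS} later ruled out blow-up altogether. The problem of finding Prodi--Serrin criteria for the inhomogeneous equation was raised in \cite{SS}. As in \cite{ABDL}, we control the term $\oc f$ by an $\eps$-Poincar\'e inequality, an idea of Gualdani--Guillen \cite{GG}.

\subsection{Compensated integrability}

Serre \cite{Se1,Se2} discovered that the determinant of a positive semidefinite tensor with controlled divergence has extra integrability. He applied this to the mass-momentum tensors of fluid and kinetic models, and studied mixed determinants in \cite{Se4}. The determinant of a mass-momentum tensor degenerates when the velocities concentrate near a hyperplane. We observe that the dissipation in \eqref{e:nondiv} prevents this in the way that is needed. A fast particle with velocity $w$ diffuses slow particles in the $d-1$ directions orthogonal to $v-w$, and their relative motion supplies the missing direction. The result is a bound for the space-time overlap of slow and fast particles that assumes no ellipticity (Lemma \ref{l:bilinear}).

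Serre's inequality also gives the gain of integrability in our Moser iteration. In earlier kinetic versions of the iteration, this gain comes from the fundamental solution \cite{PP} or from velocity averaging \cite{GIMV,SS}. Iterating with merely integrable ellipticity bounds is classical for elliptic equations, see Trudinger \cite{Tr}.

\subsection{Organization of the paper}

Section \ref{s:linear} contains the linear estimates. Section \ref{s:landau} carries out the three steps above and proves Theorem \ref{t:main} and Corollary \ref{c:cont}. Appendix \ref{s:A} gives the short-time bounds from which the argument starts.

\subsection{Notation}

We write $Y=\partial_t+v\cdot\nabla_x$, $\br v=(1+|v|^2)^{1/2}$, and $|v\wedge\xi|^2=|v|^2|\xi|^2-(v\cdot\xi)^2$. The symbols $\nabla$ and $D^2$ without subscripts act in $v$, and $p'$ is the exponent dual to $p$. Given a center $(x_0,v_0)$, we let $E_r=B_r(x_0)\times B_r(v_0)$. For $G\geq0$ and a matrix field $A\geq0$, we set
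\[
\rho_G=\int G\dd v,\qquad \cI_A(G)=\int_{\{G>0\}}\frac{A\nabla G\cdot\nabla G}{G}\dd v,\qquad \cI(G)=\cI_{\Id}(G).
\]
Inequalities up to a constant factor are written with $\lesssim$. The dependence of the constant is specified in each section.

\section{Integral estimates for linear kinetic equations}\label{s:linear}

In this section $I=[t_1,t_2]$, and $\iint$ denotes integration in $(t,x)$ over $I\times\R^d$. A \emph{density} is a smooth function $G:I\times\R^{2d}\to[0,\infty)$ with compact support. It need not vanish at $t_1$ or $t_2$. Constants depend only on $d$ unless stated otherwise.

\subsection{Two determinant estimates}

We use Serre's inequality \cite{Se1,Se2} in the form given in \cite[Theorem 4.1]{Se3}.

\begin{theorem}[Serre]\label{t:serre}
Let $M$ be a smooth, compactly supported field of symmetric positive semidefinite $(d+1)\times(d+1)$ matrices on $I\times\R^d$. Let $\Div M$ be its row-wise divergence in $(t,x)$, and let $e_t$ be the unit vector in the time direction. Then
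\[
\iint(\det M)^{1/d}\lesssim\big(\|M(t_1)e_t\|_{L^1}+\|M(t_2)e_t\|_{L^1}+\|\Div M\|_{L^1}\big)^{1+1/d}.
\]
\end{theorem}

For a density $G$, define $M_G=\int(1,v)\otimes(1,v)\,G\dd v$ and
\[
N(G)=\int_{\R^{2d}}\br v\,(G(t_1)+G(t_2))\dd v\dd x+\iint\Big|\int(1,v)\,YG\dd v\Big|.
\]
Since $\Div M_G=\int(1,v)YG\dd v$, the sum of norms in Theorem \ref{t:serre} is at most $N(G)$ when $M=M_G$. Note that $N(G)>0$ unless $G=0$. Where $\rho_G>0$, let $u$ and $\Theta$ be the mean and the covariance matrix of the probability measure $G\dd v/\rho_G$. Then $\Theta$ is positive definite, and Schur's complement formula gives
\begin{equation}\label{e:schur}
\det M_G=\rho_G^{d+1}\det\Theta,\qquad M_G^{-1}(1,w)\cdot(1,w)=\frac{1+\Theta^{-1}(w-u)\cdot(w-u)}{\rho_G}.
\end{equation}

\begin{lemma}\label{l:gain}
Let $G$ be a density such that $\sqrt G$ is smooth and $G=0$ for $x\notin\Omega$. Let $\lambda:I\times\Omega\to(0,1]$ be measurable, and let $\eps_0=1/(5d)$. Then
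\[
\iint\!\!\int G^{1+\eps_0}\dd v\lesssim\|1/\lambda\|_{L^{4d+2}(I\times\Omega)}\Big(N(G)+\iint\lambda\,\cI(G)\Big)^{1+\eps_0}.
\]
\end{lemma}

\begin{proof}
We work on the set where $\rho_G>0$. For a unit vector $n$,
\[
\rho_G=-\int n\cdot(v-u)\,n\cdot\nabla G\dd v\leq(\rho_G\,\Theta n\cdot n)^{1/2}\,\cI(G)^{1/2}.
\]
Hence $\det\Theta\geq(\rho_G/\cI(G))^d$. By \eqref{e:schur} and Theorem \ref{t:serre},
\begin{equation}\label{e:linear-serre}
\iint\frac{\rho_G^{2+1/d}}{\cI(G)}\lesssim N(G)^{1+1/d}.
\end{equation}
Set $\alpha=\frac{9d+2}{10(2d+1)}$ and $\beta=\alpha+\frac1{10}$. The Gagliardo--Nirenberg inequality for $\sqrt G$ gives
\[
\int G^{1+\eps_0}\dd v\lesssim\rho_G^{\frac9{10}+\eps_0}\,\cI(G)^{\frac1{10}}=\bigg(\frac{\rho_G^{2+1/d}}{\cI(G)}\bigg)^{\alpha}(\lambda\,\cI(G))^\beta\lambda^{-\beta}.
\]
We have $\lambda^{-\beta}\leq\lambda^{-1}$, $\alpha+\beta=1-\frac1{4d+2}$, and $\alpha(1+\frac1d)+\beta=1+\eps_0$. The lemma follows from H\"older's inequality and \eqref{e:linear-serre}.
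\end{proof}

The next estimate involves two densities. The only derivatives of $G$ in $J$ below are those in the directions in which $F$ makes $G$ diffuse.

\begin{lemma}\label{l:bilinear}
Let $R\geq1$. Let $G$ be a density supported in $\{|v|\leq R\}$ with $\sqrt G$ smooth, and let $F$ be a density supported in $\{|v|\geq2R\}$. Define
\[
J(t,x)=\int F(t,x,w)\,\cI_{\Pi(\cdot-w)}(G)\dd w,\qquad\vartheta=\frac d{2d-1}.
\]
Then
\[
\iint\rho_G\,\rho_F^\vartheta\lesssim N(F)^{\vartheta/d}\,N(G)^\vartheta\Big(\iint J\Big)^{1-\vartheta}.
\]
\end{lemma}

\begin{proof}
Fix $(t,x)$ with $\rho_G\rho_F>0$, and fix $|w|\geq2R$. Write $j(w)=\cI_{\Pi(\cdot-w)}(G)$. Since $|u|\leq R$, we have $|w-u|\geq1$, and $|v-w|\leq3|w-u|$ on the support of $G$. Let $e=(w-u)/|w-u|$, let $n\perp e$ be a unit vector, and consider the rotation field
\[
X(v)=(e\cdot(w-v))\,n+(n\cdot(v-w))\,e.
\]
It is divergence free and orthogonal to $v-w$, and $|X|\leq|v-w|$. Therefore
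\[
\rho_G|w-u|=\int G\,X\cdot n\dd v=-\int n\cdot(v-u)\,X\cdot\nabla G\dd v\leq3|w-u|\,(\rho_G\,\Theta n\cdot n)^{1/2}j(w)^{1/2}.
\]
Thus $\Theta\geq\rho_G/(9j(w))$ as a quadratic form on $e^\perp$. By Cramer's rule, the determinant of this restricted form is $(\det\Theta)\,\Theta^{-1}e\cdot e$. With \eqref{e:schur}, we obtain
\[
(\det M_G)\,M_G^{-1}(1,w)\cdot(1,w)\gtrsim\rho_G^{2d-1}j(w)^{1-d}.
\]
Integrate against $F(w)\dd w$. H\"older's inequality gives $\rho_F^d\leq J^{d-1}\int Fj^{1-d}\dd w$, so
\[
\Delta:=(\det M_G)\tr(M_G^{-1}M_F)\gtrsim\rho_G^{2d-1}\rho_F^d\,J^{1-d}.
\]
Set $\Delta=0$ where $\rho_G\rho_F=0$. We have shown that, at every point,
\begin{equation}\label{e:mixed}
\rho_G\,\rho_F^\vartheta\lesssim(\Delta^{1/d})^\vartheta J^{1-\vartheta}.
\end{equation}

For symmetric matrices $P>0$ and $P'\geq0$, we have $\det(P+P')\geq(\det P)\tr(P^{-1}P')$, as one sees by diagonalizing $P^{-1/2}P'P^{-1/2}$. So the tensor $M=M_G/N(G)+M_F/N(F)$ satisfies $\det M\geq N(G)^{-d}N(F)^{-1}\Delta$. Theorem \ref{t:serre} gives $\iint(\det M)^{1/d}\lesssim1$, and hence $\iint\Delta^{1/d}\lesssim N(G)N(F)^{1/d}$. To finish, integrate \eqref{e:mixed} and use H\"older's inequality.
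\end{proof}

\subsection{Degenerate and unbounded coefficients}

Let $A(t,x,v)$ be a smooth field of symmetric positive semidefinite matrices, and assume that
\[
c:=-\partial_{v_iv_j}A_{ij}\geq0.
\]
From the identity $\tr(AD^2g)=2\nabla\cdot(A\nabla g)-\partial_{v_iv_j}(A_{ij}g)-cg$, we get
\begin{equation}\label{e:ibp}
\int\varphi\tr(AD^2g)\dd v=-\int\big(2A\nabla g\cdot\nabla\varphi+g\tr(AD^2\varphi)+cg\varphi\big)\dd v
\end{equation}
for test functions $\varphi$. For $g>0$, we abbreviate $\Gamma(g)=A\nabla g\cdot\nabla g/g$.

\begin{lemma}\label{l:cutoff}
Let $g>0$ be smooth, with $Yg=\tr(AD^2g)+S$. Let $\chi\in C_c^\infty(\R^{2d})$ satisfy $0\leq\chi\leq1$, $\|\chi\|_{C^2}\leq B$, and $\spt\chi\subset\{|v|\leq R\}$, where $B,R\geq1$. Then $G=\chi^2g$ satisfies
\begin{align*}
N(G)+\iint\cI_A(G)\lesssim B^2R^2\Big(&\int_{\R^{2d}}(G(t_1)+G(t_2))+\int_{I\times\spt\chi}(1+\tr A)g\\
&+\int_{I\times\R^{2d}}\chi^2\big(\Gamma(g)+cg+|S|\big)\Big).
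\end{align*}
\end{lemma}

\begin{proof}
The bound on $\cI_A(G)$ follows from
\begin{equation}\label{e:product}
\cI_A(G)\leq\int\big(2\chi^2\Gamma(g)+8g\,A\nabla\chi\cdot\nabla\chi\big)\dd v.
\end{equation}
For $N(G)$, write $YG=g\,v\cdot\nabla_x\chi^2+\chi^2S+\chi^2\tr(AD^2g)$. The first two terms are estimated directly. For the third, apply \eqref{e:ibp} to each component $\varphi$ of $(1,v)\chi^2$. We have $|\varphi|\lesssim R\chi^2$, $|\nabla\varphi|\lesssim BR\chi$, and $|D^2\varphi|\lesssim B^2R$. In particular, $|A\nabla g\cdot\nabla\varphi|\lesssim BR\,(\chi^2\Gamma(g)+g\tr A)$ by the Cauchy--Schwarz inequality.
\end{proof}

We can now carry out Moser's iteration. For a function $\phi$ on $I\times E_2$, let
\[
[\phi]=\sup_{t\in I}\|\phi(t)\|_{L^4(E_2)}+\|\phi(t_1)\|_{L^\infty(E_2)}.
\]

\begin{theorem}\label{t:moser}
Let $s\in(1,\infty)$ and $|I|\leq T$. There are finite $n_0$ and $\ell$, depending only on $d$ and $s$, with the following property. Let $f>0$ be a smooth solution of $Yf=\tr(AD^2f)+cf$. Suppose that $\lambda\Id\leq A$ and $1+\tr A\leq W$ in $I\times E_2$, where $\lambda\in(0,1]$ and $W$ are functions of $(t,x)$ such that
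\[
\br{v_0}+\|1/\lambda\|_{L^{4d+2}(I\times B_2(x_0))}+\|W\|_{L^s(I;L^{n_0}(B_2(x_0)))}\leq\Lambda.
\]
\begin{enumerate}
\item[\textup{(a)}] We have $\|1/f\|_{L^\infty(I\times E_1)}\lesssim\Lambda^\ell\,[1/f]$.
\item[\textup{(b)}] Suppose there are $b\geq0$ and nonnegative functions $V_\delta\in L^1(I)$, $\delta\in(0,1)$, such that
\begin{equation}\label{e:poincare}
\int cG\dd v\leq\delta\,\cI_A(G)+\big(V_\delta(t)+\delta^{-b}W(t,x)\big)\rho_G
\end{equation}
for a.e.\ $(t,x)\in I\times B_2(x_0)$ and all $G=G(v)$ with $\sqrt G\in C_c^\infty(B_2(v_0))$. Then for all $n\in[1,\infty)$,
\[
\sup_{t\in I}\|f(t)\|_{L^n(E_1)}\lesssim\Lambda^\ell\,[f].
\]
If $V_\delta=0$ for all $\delta$, this also holds for $n=\infty$.
\end{enumerate}
The implied constants depend on $d,s,T$, and in \textup{(b)} also on $b$, $n$, and upper bounds for the norms $\|V_\delta\|_{L^1}$.
\end{theorem}

\begin{proof}
Since $2s'>1+\eps_0$, interpolation gives $\kappa\in(1,2)$, depending only on $d$ and $s$, such that
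\begin{equation}\label{e:interp}
\|G\|_{L^{2s'}_tL^{\kappa^2}_{x,v}}\leq\|G\|_{L^\infty_tL^1_{x,v}}+\|G\|_{L^{1+\eps_0}_{t,x,v}}.
\end{equation}
Let $n_0=\kappa'$. For $i\geq0$, set $r_i=2\kappa^i$, $E^i=E_{1+2^{-i}}$, and $\|g\|_{(i)}=\|g\|_{L^{s'}(I;L^\kappa(E^i))}$.

Fix $i$. Let $r=-r_i$ in case (a) and $r=r_i$ in case (b). The function $g=f^r$ solves
\[
Yg=\tr(AD^2g)+S,\qquad S=-(1-\tfrac1r)\Gamma(g)+rcg,
\]
and $\frac12\leq1-\frac1r\leq\frac32$. Take a cutoff $\chi\in C_c^\infty(E^i)$ with $\chi=1$ on $E^{i+1}$ and $\|\chi\|_{C^2}\lesssim4^i$, and let $G=\chi^2g$. With integrals taken in $(x,v)$, define
\[
y(t)=\int G,\qquad\mathcal D(t)=\int\chi^2\Gamma(g),\qquad\mathcal C(t)=\int cG,\qquad\mathcal R(t)=\Lambda\int_{E^i}Wg.
\]
Below, $C$ is independent of $i$. By \eqref{e:ibp} and Young's inequality,
\begin{align*}
y'+(1-\tfrac1r)\mathcal D+(1-r)\mathcal C&=\int\big(g\,v\cdot\nabla_x\chi^2-2A\nabla g\cdot\nabla\chi^2-g\tr(AD^2\chi^2)\big)\\
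&\leq\tfrac18\mathcal D+C^{i+1}\mathcal R.
\end{align*}
In case (a), the term $\mathcal C$ has a favorable sign, and we set $V=0$. In case (b), we set $\delta=1/(16r)$ and $V=2rV_\delta$. Then \eqref{e:poincare} and \eqref{e:product} give $2r\mathcal C\leq\frac14\mathcal D+Vy+C^{i+1}\mathcal R$. In both cases,
\[
y'+\tfrac18\mathcal D+|r|\mathcal C\leq Vy+C^{i+1}\mathcal R.
\]
H\"older's inequality gives $\int_I\mathcal R\lesssim\Lambda^2\|g\|_{(i)}$, so by Gr\"onwall's inequality,
\[
\sup_Iy+\int_I(\mathcal D+|r|\mathcal C)\leq C^{i+1}e^{\|V\|_{L^1}}\Lambda^2\big(\|g\|_{(i)}+\|g(t_1)\|_{L^\infty(E_2)}\big).
\]
Now apply Lemma \ref{l:cutoff} with $R=3\Lambda$, then Lemma \ref{l:gain}, and then \eqref{e:interp}. Since $\lambda\,\cI(G)\leq\cI_A(G)$ and $\kappa<2$, we obtain
\begin{equation}\label{e:step}
\sup_{t\in I}\|g(t)\|_{L^1(E_1)}+\|g^\kappa\|_{(i+1)}^{1/\kappa}\leq C^{i+1}e^{\|V\|_{L^1}}\Lambda^5\max\big\{\|g\|_{(i)},\|g(t_1)\|_{L^\infty(E_2)}\big\}.
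\end{equation}

Let $\phi=1/f$ in case (a) and $\phi=f$ in case (b), so that $g=\phi^{r_i}$. Define
\[
X_i=\max\big\{\|\phi^{r_i}\|_{(i)}^{1/r_i},\|\phi(t_1)\|_{L^\infty(E_2)}\big\}.
\]
Then $X_0\lesssim[\phi]$. By \eqref{e:step}, both $X_{i+1}$ and $\sup_I\|\phi(t)\|_{L^{r_i}(E_1)}$ are at most $(C^{i+1}e^{\|V\|_{L^1}}\Lambda^5)^{1/r_i}X_i$. Finitely many steps give (b) for $n<\infty$, with $\ell=5\sum_{i\geq0}1/r_i$. If $V=0$ at every step, we may let $i\to\infty$, because $\sum(i+1)/r_i<\infty$. This proves the remaining claims.
\end{proof}

\section{Conditional smoothing for the Landau equation}\label{s:landau}

Let $f$ be as in Theorem \ref{t:main}, and fix $\tau\in(0,T)$. In this section, a constant is \emph{universal} if it depends only on $\tau$ and the quantities listed after \eqref{e:bounds}. Implied constants are universal, except that they may depend on exponents such as $m,n,r$. They never depend on $x_0$, $v_0$, or $t_2$.

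Let $k=2-\gamma$. Proposition \ref{p:short} provides universal $t_1\in(0,\tau/2]$ and $\beta_0\geq1$ such that, for all $m$,
\begin{equation}\label{e:start}
f\lesssim\br v^{-m}\ \text{ for }t\leq t_1,\qquad f(t_1,x,v)\geq e^{-\beta_0\br v^k}.
\end{equation}
We apply the results of Section \ref{s:linear} with $A=\oa$, $c=\oc$, and $I=[t_1,t_2]$, where $t_2\in(t_1,T)$ is arbitrary. It is convenient to write
\[
\theta(p)=\frac12\Big(\frac dp-d-\gamma\Big).
\]
Then $0\leq\theta(p)<1-\frac1q$ in case (A), $\theta(p)=1-\frac1q\in(0,1)$ in case (B), and $\theta(p)=1$ in case (C).

The moment bounds and the lower bound use (A), (B), or (C) only through the following lemma.

\begin{lemma}\label{l:K}
Let $q_0=\min\{q,2\}>1$. There is a smooth function $K\geq1$ on $(0,T)$, with $\|K\|_{L^{q_0}}\lesssim1$, such that for all $t$, $x$, and $R\geq1$,
\begin{equation}\label{e:K}
\sup_{|v|\leq R}\int_{B_R}|v-w|^{\gamma+2}f(t,x,w)\dd w\leq K(t)R^2,\qquad\int_{B_R}f(t,x,w)\dd w\lesssim K(t)R^d.
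\end{equation}
\end{lemma}

\begin{proof}
Let $K_*(t)$ be the best constant in the first inequality. In cases (A) and (B), we have $\gamma+2+d/p'=2-2\theta(p)\in(0,2]$. So the norm of $|z|^{\gamma+2}$ in $L^{p'}(B_{2R})$ is $\lesssim R^2$, and $K_*(t)\lesssim\sup_x\|f(t,x,\cdot)\|_{L^p}$.

In case (C), we have $\gamma+2=-d/p'$. Let $z=v-w$. The same argument handles the region $|z|\geq1$. For $|z|<1$, use
\[
f\leq|z|^{-1}+\frac{f\log(2+f)}{\log(2+|z|^{-1})}.
\]
Since $|z|^{\gamma+1}\in L^1(B_1)$ and $|z|^{\gamma+2}/\log(2+|z|^{-1})\in L^{p'}(B_1)$, we get $K_*\lesssim1$.

By Definition \ref{d:solution}, $K_*$ is locally Lipschitz on $(0,T)$, so we can choose a smooth $K$ between $K_*+1$ and $K_*+2$. The first inequality, with radius $2R$ and $|v|=2R$, gives $\int_{B_R}f\lesssim KR^{-\gamma}\leq KR^d$.
\end{proof}

Next, we bound the moments of $f$ on average in $x$.

\begin{lemma}\label{l:moments}
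Let $\varphi(v)$ be smooth, with derivatives of polynomial growth. Then
\begin{equation}\label{e:weak}
\Big|\int Q_L(f,f)\varphi\dd v\Big|\lesssim K(t)\int\br v^2\Big(\sup_{|w|\leq|v|}|D^2\varphi(w)|\Big)f(v)\dd v.
\end{equation}
For all $m\geq0$, $t\in[0,T)$, and $x_0\in\R^d$,
\begin{equation}\label{e:moments}
\int_{B_1(x_0)}\int_{\R^d}\br v^mf\dd v\dd x\lesssim1.
\end{equation}
Finally, with $e(t,x)=\int_{|w|\geq1}|w|^2f\dd w$, we have for all $n\in[1,\infty)$
\begin{equation}\label{e:a-upper}
\tr\oa\lesssim K(t)\br v^2+e(t,x),\qquad\|e(t)\|_{L^n(B_2(x_0))}\lesssim K(t).
\end{equation}
\end{lemma}

\begin{proof}
We use the symmetrized weak form of the collision operator (see \cite{Vi}): the integral $\int Q_L(f,f)\varphi\dd v$ equals
\[
\int_{\R^{2d}}f(v)f(w)\Big[\tr\big(a(v-w)D^2\varphi(v)\big)-(d-1)|v-w|^\gamma(v-w)\cdot\big(\nabla\varphi(v)-\nabla\varphi(w)\big)\Big]\dd w\dd v.
\]
The bracket is bounded by $C|v-w|^{\gamma+2}$ times the supremum of $|D^2\varphi|$ over the ball of radius $\max\{|v|,|w|\}$. This bound is symmetric, so we may restrict to $|w|\leq|v|$. Then \eqref{e:K} with $R=\br v$ gives \eqref{e:weak}.

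For $m\geq2$, let $\Phi=\br v^m(1+|x-x_0|^2/\br v^2)^{-d}$. We have $|v\cdot\nabla_x\Phi|\lesssim\Phi$ and $|D^2\Phi|\lesssim\br v^{-2}\Phi$, and $\br v^{-2}\Phi$ is nondecreasing in $|v|$. By \eqref{e:weak},
\[
\frac{\mathrm d}{\mathrm dt}\int_{\R^{2d}}f\Phi\lesssim K(t)\int_{\R^{2d}}f\Phi.
\]
Since $\int\Phi\dd x\lesssim\br v^{m+d}$, the integral of $f\Phi$ is continuous at $t=0$ and its initial value is $\lesssim1$. Gr\"onwall's inequality gives \eqref{e:moments}.

The first bound in \eqref{e:a-upper} follows by splitting $\tr\oa=(d-1)\int|v-w|^{\gamma+2}f\dd w$ at $|w|=2\br v$. For the second, interpolate between \eqref{e:K} and \eqref{e:moments} with $m=n(d+3)$:
\[
\Big\|\int_{R\leq|w|<2R}f\dd w\Big\|_{L^n(B_2(x_0))}\lesssim(KR^d)^{1-1/n}R^{-m/n}\leq KR^{-3}.
\]
Multiply by $R^2$ and sum over $R=1,2,4,\dots$.
\end{proof}

The next proposition is the central step of the proof.

\begin{proposition}\label{p:negative}
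For all $r,R_1\geq1$, $t\in[t_1,T)$, and $x_0\in\R^d$,
\[
\int_{B_1(x_0)}\int_{B_{R_1}}f^{-r}\dd v\dd x\leq C,
\]
where $C$ depends only on $r$, $R_1$, and universal quantities. In particular, $f>0$ for $t\geq t_1$.
\end{proposition}

\begin{proof}
Let $\eps>0$, and let $L\geq1$ be a large number to be chosen. The implied constants in this proof are independent of $\eps$ and $L$.

\emph{Step 1: an energy inequality.} Define $\omega(v)=(L^2+|v|^2)^{1/2}$ and
\[
\beta(t)=2\beta_0\exp\Big(C_1\int_{t_1}^tK\Big),\qquad\psi=\beta(t)\omega^k+\br{x-x_0},\qquad g=(f+\eps)^{-r}e^{-r\psi}.
\]
The function $g$ is smooth and positive on $I\times\R^{2d}$. It decays rapidly in $(x,v)$ together with its derivatives, so all integrals below are finite. By \eqref{e:start}, $\int g(t_1)\lesssim1$.

Splitting the integral for $\tr\oa$ at $|w|=8\omega(v)$ and using \eqref{e:K}, we find
\begin{equation}\label{e:split}
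\omega^{k-2}(1+\tr\oa)\lesssim K\omega^k+H,\qquad H(t,x,v):=\int_{|w|\geq8\omega(v)}|w|^kf(t,x,w)\dd w.
\end{equation}
We have $|D^2\psi|\lesssim\beta\omega^{k-2}$ and $Y\psi\geq C_1K\beta\omega^k-|v|$. So we can fix $C_1$, depending only on $d$ and $\gamma$, such that
\[
\tr(\oa D^2\psi)-Y\psi\leq-K\omega^k+C\beta H.
\]
With this choice, $\beta\lesssim1$. Since $\oc f\geq0$, the function $U=-\log(f+\eps)$ satisfies $YU\leq\tr(\oa D^2U)$. As $g=e^{r(U-\psi)}$, it follows that
\begin{align*}
S:=Yg-\tr(\oa D^2g)&=rg\big(Y(U-\psi)-\tr(\oa D^2(U-\psi))\big)-\Gamma(g)\\
&\leq-\Gamma(g)-K\omega^kg+C_2Hg,
\end{align*}
where $C_2\lesssim1$. Write $S=C_2Hg-P$, so that $P\geq\Gamma(g)+K\omega^kg$. Using $\int\tr(\oa D^2g)\dd v=-\int\oc g\dd v$, we get
\[
\frac{\mathrm d}{\mathrm dt}\int_{\R^{2d}}g+\int_{\R^{2d}}(P+\oc g)=C_2\int_{\R^{2d}}Hg.
\]
Let $Z=\int_{I\times\R^{2d}}Hg$. Integrating in time, and using \eqref{e:split} and $|S|\leq P+C_2Hg$, we obtain
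\begin{equation}\label{e:E}
\cE:=\sup_{t\in I}\int_{\R^{2d}}g+\int_{I\times\R^{2d}}\big((1+\tr\oa+\oc)g+\Gamma(g)+|S|\big)\lesssim1+Z.
\end{equation}

\emph{Step 2: decomposition of $Z$.} Fix smooth, compactly supported cutoffs $\zeta,\eta_0,\eta_1:\R^d\to[0,1]$ as follows. The function $\zeta$ equals $1$ on $[0,1]^d$. The function $\eta_0$ equals $1$ on $B_2$ and is supported in $B_3$. The function $\eta_1$ equals $1$ on $B_{16}\setminus B_8$ and is supported in $B_{32}\setminus B_6$. For $R\in\{L,2L,4L,\dots\}$ and $j\in\mathbb Z^d$, let
\[
G_{R,j}=\zeta(x-j)^2\eta_0(v/R)^2g,\qquad F_{R,j}=\zeta(x-j)\eta_1(v/R)f.
\]
If $|w|\geq8\omega(v)$, then $8R\leq|w|<16R$ for one such $R$, and then $|v|<2R$. Hence
\begin{equation}\label{e:Z}
Z\lesssim\sum_RR^k\sum_j\iint\rho_{G_{R,j}}\,\rho_{F_{R,j}}.
\end{equation}

\emph{Step 3: the bilinear estimate.} Fix $R$ and drop it from the notation. The components of $(1,v)\eta_1(v/R)$ vanish in $B_{6R}$, and their Hessians are bounded uniformly in $R$. By \eqref{e:weak} and \eqref{e:moments}, for every $m$,
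\[
N(F_j)\lesssim(1+\|K\|_{L^1})\sup_{t\in I}\int_{j+\spt\zeta}\int_{|v|\geq6R}\br v^2f\dd v\dd x\lesssim R^{-m}.
\]
Lemma \ref{l:bilinear} applies to $G_j$ and $F_j$, with radius $3R$. Let $J_j$ be the corresponding function $J$. For $|v|\leq3R$ and $6R\leq|w|\leq32R$, we have $|v-w|^{\gamma+2}\gtrsim R^{-d}$. Since $F_j\leq f$, this gives $J_j\lesssim R^d\,\cI_{\oa}(G_j)$. The sets $j+\spt\zeta$ have bounded overlap, so Lemma \ref{l:cutoff} yields
\[
\sum_j\Big(N(G_j)+\iint J_j\Big)\lesssim R^{d+2}\cE.
\]
Because $N(F_j)$ decays faster than any power of $R$, uniformly in $j$, Lemma \ref{l:bilinear} now gives
\begin{equation}\label{e:overlap}
\sum_j\iint\rho_{G_j}\,\rho_{F_j}^\vartheta\lesssim R^{-m}\cE\qquad\text{for every }m.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{e:K}, $\rho_{F_j}\lesssim K(t)R^d$. At times when $K(t)\leq R^n$, we use $\rho_{F_j}\lesssim R^{n+d}\rho_{F_j}^\vartheta$ and \eqref{e:overlap}. At the other times, we use $\sum_j\int\rho_{G_j}\dd x\lesssim\cE$. This gives
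\[
\sum_j\iint\rho_{G_j}\,\rho_{F_j}\lesssim\Big(R^{n+d-m}+R^d\int_{\{K>R^n\}}K\dd t\Big)\cE\lesssim\big(R^{n+d-m}+R^{d-n(q_0-1)}\big)\cE.
\]
Choose $n$ and then $m$ so that both exponents are at most $-k-1$. Then \eqref{e:Z} gives $Z\lesssim\cE/L$. Since $\cE<\infty$, we can fix $L$, depending only on $r$ and universal quantities, so that \eqref{e:E} implies $\cE\lesssim1$. The weight $\psi$ is now bounded on $I\times B_1(x_0)\times B_{R_1}$ in terms of the allowed quantities. The estimate follows by letting $\eps\to0$ and $t_2\to T$.

Finally, $f(t)$ is Lipschitz, so $f(t)^{-2d}$ would not be integrable near a zero of $f(t)$.
\end{proof}

Negative moments give ellipticity, by a variant of the usual lower bound for $\oa$ (compare \cite{CSS,HST1}).

\begin{lemma}\label{l:elliptic}
Let $B=B_r(v_1)$ and let $h\geq0$. For all $v,\xi\in\R^d$,
\[
(a*h)(v)\,\xi\cdot\xi\geq c_0\Big(\int_Bh^{-1}\dd w\Big)^{-1}\br v^\gamma\big(|\xi|^2+|v\wedge\xi|^2\big),
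\]
where $c_0>0$ depends only on $d$, $\gamma$, $r$, and an upper bound for $|v_1|$.
\end{lemma}

\begin{proof}
For $w\in B$, we have $a(v-w)\xi\cdot\xi=|v-w|^\gamma|(v-w)\wedge\xi|^2\gtrsim\br v^\gamma|(v-w)\wedge\xi|^2$. Pairing $w=v_1+z$ with $w=v_1-z$ gives
\[
\int_B|(v-w)\wedge\xi|\dd w\geq\frac12\int_{B_r}\big(|(v-v_1)\wedge\xi|+|z\wedge\xi|\big)\dd z\gtrsim|v\wedge\xi|+|\xi|.
\]
By the Cauchy--Schwarz inequality, the square of the left side is at most the product of $\int_Bh^{-1}$ and $\int_B|(v-w)\wedge\xi|^2h\dd w$.
\end{proof}

\begin{proposition}\label{p:lower}
For $t\in[t_1,T)$ and $x\in\R^d$, we have $f(t,x,\cdot)\gtrsim1$ in $B_1$, and
\begin{equation}\label{e:a-lower}
\oa(t,x,v)\xi\cdot\xi\gtrsim\br{v_0}^\gamma\big(|\xi|^2+|v_0\wedge\xi|^2\big)\qquad\text{for all }v_0,\xi\in\R^d,\ v\in B_2(v_0).
\end{equation}
\end{proposition}

\begin{proof}
Apply Theorem \ref{t:moser}(a) with center $(x_0,0)$, $s=q_0$, and
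\[
1/\lambda=C\Big(1+\int_{B_1}f^{-1}\dd v\Big),\qquad W=C(K+e).
\]
These choices are admissible by Lemma \ref{l:elliptic} and \eqref{e:a-upper}. By Proposition \ref{p:negative}, Jensen's inequality, and \eqref{e:a-upper}, we may take $\Lambda\lesssim1$. By Proposition \ref{p:negative} and \eqref{e:start}, $[1/f]\lesssim1$. This proves the first claim. The second follows from Lemma \ref{l:elliptic}, since $|v_0\wedge\xi|\leq|v\wedge\xi|+2|\xi|$.
\end{proof}

We turn to the upper bound, for which we need \eqref{e:poincare}. The exponent $\nu$ comes from the anisotropy of \eqref{e:a-lower}, which we exploit by a linear change of variables, as in \cite{CSS}.

\begin{lemma}\label{l:reaction}
Let $p_1\in[1,\infty)$ and $\theta=\theta(p_1)$. Assume that $0<\theta\leq1$ and $2\theta<d$. For $t\in[t_1,T)$, $x\in\R^d$, $h\geq0$, and $\sqrt G\in C_c^\infty(B_2(v_0))$,
\[
\int c[h]\,G\dd v\lesssim\br{v_0}^{\theta\nu}\|h\|_{L^{p_1}}\,\rho_G^{1-\theta}\,\cI_{\oa}(G)^\theta.
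\]
If $p_1=1$, $\theta<1$, and $d\geq3$, the factor $\br{v_0}^{\theta\nu}$ can be omitted.
\end{lemma}

\begin{proof}
In any dimension $n>2\theta$, we have the embedding $\dot H^\theta(\R^n)\subset L^{2n/(n-2\theta),2}(\R^n)$, see \cite{Pe}. With H\"older's inequality in Lorentz spaces and interpolation, it gives
\begin{equation}\label{e:hardy}
\int_{\R^n}U\varphi^2\lesssim\|U\|_{L^{n/(2\theta),\infty}}\|\varphi\|_{L^2}^{2-2\theta}\|\nabla\varphi\|_{L^2}^{2\theta}.
\end{equation}
Also, $\|c[h]\|_{L^{d/(2\theta),\infty}}\lesssim\|h\|_{L^{p_1}}$. This is the weak-type Hardy--Littlewood--Sobolev inequality if $\gamma>-d$, and it is trivial if $\gamma=-d$.

The right side of \eqref{e:a-lower} is the quadratic form of a constant matrix $A_0$ with $(\det A_0)^{1/d}=\br{v_0}^{\gamma+2-2/d}\geq\br{v_0}^{-\nu}$. Linear maps of determinant one preserve Lorentz norms. So in \eqref{e:hardy}, with $n=d$ and $\varphi=\sqrt G$, we may replace $\|\nabla\varphi\|_{L^2}^2$ by $(\det A_0)^{-1/d}\cI_{A_0}(G)\lesssim\br{v_0}^\nu\cI_{\oa}(G)$. This proves the first claim.

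For the second, note that $2\theta=-\gamma<2\leq d-1$. Let $\tilde v$ be the projection of $v$ onto a hyperplane through the origin orthogonal to $v_0$. Then $c[h](v)\lesssim U(\tilde v):=\int|\tilde v-\tilde w|^\gamma h(w)\dd w$, and the norm of $U$ in $L^{(d-1)/(2\theta),\infty}(\R^{d-1})$ is $\lesssim\|h\|_{L^1}$. Apply \eqref{e:hardy} on each parallel hyperplane, and then H\"older's inequality in the remaining variable. Only derivatives tangent to the hyperplanes appear, and \eqref{e:a-lower} gives $\oa\xi\cdot\xi\gtrsim\br{v_0}^{\gamma+2}|\tilde\xi|^2\geq|\tilde\xi|^2$.
\end{proof}

The last ingredient is the main theorem of \cite{HS}, which we need in the following form.

\begin{theorem}[Henderson--Snelson]\label{t:HS}
Let $\gamma\in[-d,0)$, and let $f\geq0$ be a bounded weak solution of \eqref{e:main} on $[0,T_0]$ with $f(0)\leq C_0e^{-\mu|v|^2}$. Assume that, uniformly in $(t,x)$, the mass, energy, and entropy densities are bounded above and the mass density is bounded away from zero. If $\gamma\leq-2$, assume also that $\int|v|^nf\dd v$ is bounded, where $n$ is the least integer greater than $d|\gamma|/(d+2+\gamma)$. Then $f$ is smooth for $t>0$, and each partial derivative of $f$ is bounded by $C(1+t^{-C})e^{-\mu'|v|^2}$. Here $\mu'>0$ depends only on $d,\gamma,C_0,\mu$, the assumed bounds, and upper bounds for $T_0$ and $\|f\|_{L^\infty}$. The constant $C$ depends also on the order of the derivative.
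\end{theorem}

\begin{proof}[Proof of Theorem \textup{\ref{t:main}}]
The lower bound in \eqref{e:bounds} is Proposition \ref{p:lower}. By \eqref{e:start}, it is enough to prove the upper bound on $I=[t_1,t_2]$, uniformly in $t_2$.

For a center $(x_0,v_0)$, let $h=f\mathbf 1_{B_3(v_0)}$. On $B_2(v_0)$ we have $c[f-h]\lesssim\tr\oa$, because $|v-w|^\gamma\leq|v-w|^{\gamma+2}$ when $|v-w|\geq1$. By \eqref{e:a-upper} and \eqref{e:a-lower}, the functions
\[
\lambda=C^{-1}\br{v_0}^\gamma,\qquad W_0=C\big(K(t)\br{v_0}^2+e(t,x)\big)
\]
satisfy $\lambda\Id\leq\oa$, $1+\tr\oa\leq W_0$, and $\oc\leq c[h]+W_0$ in $I\times E_2$. For every finite $n$, the norm of $W_0$ in $L^{q_0}(I;L^n(B_2(x_0)))$ is $\lesssim\br{v_0}^2$.

\emph{Step 1: powers of $\br{v_0}$ can be absorbed.} Let $n\in[8,\infty]$, and suppose that for some $\ell_1$ and all centers,
\begin{equation}\label{e:local}
\sup_{t\in I}\|f(t)\|_{L^n(E_1)}\lesssim\br{v_0}^{\ell_1}[f].
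\end{equation}
Let $\mathcal M$ be the supremum of the left side over all centers. It is finite since $t_2<T$. Interpolate $L^4(E_2)$ between $L^1(E_2)$ and $L^n(E_2)$, and cover $E_2$ by finitely many translates of $E_1$. By \eqref{e:moments} and \eqref{e:start}, there is $\alpha=\alpha(n)\in(0,1)$ such that $[f]\lesssim\br{v_0}^{-m}(1+\mathcal M^\alpha)$ for every $m$. So $\mathcal M\lesssim1+\mathcal M^\alpha$, which gives $\mathcal M\lesssim1$, and then
\begin{equation}\label{e:Ln}
\sup_{t\in I}\|f(t)\|_{L^n(E_1)}\lesssim\br{v_0}^{-m}\qquad\text{for every }m.
\end{equation}

\emph{Step 2: a sufficient condition for the upper bound.} Suppose that there are $p_1\geq1$ with $\theta=\theta(p_1)\in(0,1)$, and $s\in(1,q_0]$, such that $W_1(t,x):=\|h(t,x,\cdot)\|_{L^{p_1}}^{1/(1-\theta)}$ satisfies
\begin{equation}\label{e:subcritical}
\|W_1\|_{L^s(I;L^n(B_2(x_0)))}\lesssim1\qquad\text{for all finite $n$ and all centers}.
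\end{equation}
By Lemma \ref{l:reaction} and Young's inequality, \eqref{e:poincare} holds with
\[
V_\delta=0,\qquad b=\frac\theta{1-\theta},\qquad W=W_0+C\br{v_0}^{b\nu}W_1.
\]
We may take $\Lambda$ to be a constant times a power of $\br{v_0}$, so Theorem \ref{t:moser}(b) gives \eqref{e:local} with $n=\infty$. Then \eqref{e:Ln} is the upper bound in \eqref{e:bounds}.

\emph{Step 3: case \textup{(A)}.} If $\theta(p)>0$, let $p_1=p$. Otherwise $p=d/(d+\gamma)>1$, and we choose $p_1\in(1,p)$ with $0<\theta(p_1)<1-1/q$. In both cases, $\|h\|_{L^{p_1}}\lesssim\|f\|_{L^p_v}$. So \eqref{e:subcritical} holds with $s=\min\{q_0,q(1-\theta(p_1))\}>1$.

\emph{Step 4: cases \textup{(B)} and \textup{(C)}.} We first check \eqref{e:poincare} with $W=W_0$, $b=0$, and $V_\delta$ independent of the center. In case (B), Lemma \ref{l:reaction} with $p_1=p$ and Young's inequality allow us to take
\[
V_\delta(t)=C\delta^{1-q}\sup_x\|\br v^\sigma f(t,x,\cdot)\|_{L^p}^q,
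\]
so that $\|V_\delta\|_{L^1}\lesssim\delta^{1-q}$. In case (C), let $h_L=h\mathbf 1_{\{f>L\}}$ for $L\geq2$. Then $c[h-h_L]\lesssim L$, and
\[
\br{v_0}^\nu\|h_L\|_{L^p}\lesssim\br{v_0}^\nu\min\big\{\br{v_0}^{-\sigma},(\log L)^{-1}\big\}\leq(\log L)^{-(1-\nu/\sigma)}.
\]
By Lemma \ref{l:reaction} with $\theta=1$, we can choose $L$, depending only on $\delta$ and universal quantities, so that $\int c[h_L]G\dd v\leq\delta\,\cI_{\oa}(G)$. We then take $V_\delta=CL$.

In both cases, Theorem \ref{t:moser}(b) gives \eqref{e:local}, and hence \eqref{e:Ln}, for every finite $n\geq8$. By H\"older's inequality and a covering argument, \eqref{e:subcritical} follows, with $s=q_0$ and any $p_1\geq1$ such that $\theta(p_1)\in(0,1)$. This completes the proof of \eqref{e:bounds}.

\emph{Step 5: smoothness.} Assume that $f_{\rm in}\leq C_0e^{-\mu|v|^2}$. By \eqref{e:bounds}, $\oc\lesssim1$. Since $\Pi(v-w)v=\Pi(v-w)w$, we also have
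\[
\oa v\cdot v\leq\int|v-w|^{\gamma+2}|w|^2f\dd w\lesssim\br v^2.
\]
So for a large universal $C$, the function $C_0\exp\big(\mu+Ct-\frac{\mu}{1+C\mu t}\br v^2\big)$ is a supersolution of the linear equation \eqref{e:nondiv}. By the comparison principle (see Appendix \ref{s:A}), it lies above $f$. In particular, $f(t_1)$ has a Gaussian upper bound. The other hypotheses of Theorem \ref{t:HS} hold on $[t_1,t_2]$, uniformly in $t_2<T$, by \eqref{e:bounds} and Proposition \ref{p:lower}. Since $t_1\leq\tau/2$, we obtain \eqref{e:pointwise} on $[\tau,T)\times\R^{2d}$. All derivatives are bounded there, so $f$ extends smoothly to $t=T$.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{c:cont}}]
By \cite[Theorems 1.1, 1.4, and 1.5]{HST1}, such data give rise to a unique solution, which is smooth and rapidly decaying as in Definition \ref{d:solution}. It can be continued as long as the mass and energy densities stay bounded, together with $\|f\|_{L^\infty}$ and a moment of order greater than $3|\gamma|/(5+\gamma)$ if $\gamma\leq-2$. Under (A), (B), or (C), all of these are bounded up to time $T$ by \eqref{e:bounds}, which contradicts the maximality of $T$.

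Part (a) is case (B) with $p=1$, and part (c) is case (A). Part (b) is case (C) with $p=1$ and $\sigma=2$, since upper bounds on the mass, energy, and entropy densities control $\int f\log(2+f)\dd v$.
\end{proof}

\appendix

\section{Bounds on the solution for short times}\label{s:A}

This appendix proves \eqref{e:start}. For $d=3$, bounds of this kind are known from \cite{HST1,HST2}. We include a proof that covers our class of solutions in every dimension. It spreads positivity in the same order as \cite{HST1}, using barriers in place of a stochastic process. A barrier like \eqref{e:persist} is used for the Boltzmann equation in \cite{HST3}.

\begin{proposition}\label{p:short}
Let $f$ be a solution on $[0,T)$ with well-distributed initial data, and let $\tau\in(0,T)$. There are $t_1\in(0,\tau/2]$ and $\beta_0\geq1$ such that \eqref{e:start} holds with $k=2-\gamma$. These numbers depend only on $d,\gamma,\tau,R_0,r_0,\delta_0$, and the norms $\|\br v^nf_{\rm in}\|_{L^\infty}$. The implied constant in \eqref{e:start} depends also on $m$.
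\end{proposition}

\begin{proof}
On compact subintervals of $[0,T)$, the functions $\br v^{-2}\tr\oa$ and $\oc$ are bounded. So $e^{Ct}(1+|x|^2+|v|^2)$ is a strict supersolution of the linear equation \eqref{e:nondiv} for large $C$, and the comparison principle holds for bounded classical sub- and supersolutions. For the lower bounds we use $Yf\geq\tr(\oa D^2f)$.

\emph{Step 1: upper bounds.} Let $y(t)=\sup_{t'\leq t}\|\br v^{d+3}f(t')\|_{L^\infty}$. Up to time $t$, we have $\br v^{-2}\tr\oa+\oc\lesssim y(t)$. Comparison with exponentially growing multiples of $\br v^{-m}$ gives
\[
\|\br v^mf(t)\|_{L^\infty}\leq\|\br v^mf(t')\|_{L^\infty}\,e^{C(m)(t-t')y(t)}\qquad\text{for }t'\leq t.
\]
With $m=d+3$, this shows that $y$ is continuous and that $y\leq2y(0)$ on $[0,t_*]$, for some $t_*\leq\min\{1,\tau/2\}$ depending only on the stated quantities. The upper bounds for all $m$ follow on $[0,t_*]$, and there $\tr\oa\lesssim\br v^2$. All times below lie in $[0,t_*]$.

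\emph{Step 2: transport of lower bounds.} Suppose that $f(t_0)\geq\delta$ on $B_r(x_0)\times B_s(v_0)$. Then for $t\geq0$,
\begin{equation}\label{e:persist}
f(t_0+t,x,v)\geq\delta\Big(1-\frac{|x-x_0-tv|^2}{r^2}-\frac{|v-v_0|^2}{s^2}-C(1+|v_0|+s)^2\Big(\frac{t^3}{r^2}+\frac t{s^2}\Big)\Big).
\end{equation}
Indeed, $Y$ annihilates the two quadratic terms. So for large $C$, the right side $\varphi$ satisfies $Y\varphi\leq\tr(\oa D^2\varphi)$ on the bounded set where it is positive.

\emph{Step 3: spreading in $v$.} Suppose that $f(t_0)\geq\delta$ on $B_r(x_0)\times B_r(v_0)$, with $r\leq1$ and $|v_0|\leq R$. We claim that there is $\tau_0(r,R)>0$ such that, for all $0<\tau_1\leq\tau_0$ and $S\geq1$,
\begin{equation}\label{e:spread}
f\geq\delta'\quad\text{in }[t_0+\tau_1/2,t_0+\tau_1]\times B_{r/8}(x_0)\times B_S,
\end{equation}
where $\delta'=\delta'(\delta,r,R,\tau_1,S)>0$.

By \eqref{e:persist}, we can choose $\tau_0$ so that $f\geq\delta/4$ in $[t_0,t_0+\tau_0]\times B_{r/2}(x_0)\times B_{r/2}(v_0)$. Fix a point $(\bar t,\bar x,\bar v)$ of the set in \eqref{e:spread}. Take a smooth curve $X:[t_0,\bar t]\to B_{r/4}(x_0)$ such that $(X,X')$ goes from $(x_0,v_0)$ to $(\bar x,\bar v)$, with $|X'|+|X''|$ bounded in terms of $r,R,\tau_1,S$. (Modify the straight segment near its endpoints.) For $N,M\geq1$, define
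\[
\xi=N(x-X(t)),\qquad\zeta=v-X'(t)-\xi,\qquad Q=|\xi|^2+|\zeta|^2,\qquad z=(r^2/16-Q)_+,
\]
and let $\varphi=\delta e^{-M(t-t_0)}z^3$. Where $z>0$, we have $x\in B_{r/2}(x_0)$ and $|v-X'|\leq r/2$. Hence $\varphi\leq f$ at time $t_0$. Also, on this set $\oa$ is bounded, and Lemma \ref{l:elliptic} gives $\oa\geq\lambda\Id$ with $\lambda>0$. Both bounds are independent of $N$ and $M$. Since $YQ=2NQ-4N|\zeta|^2-2X''\cdot\zeta$, we find that $Y\varphi-\tr(\oa D^2\varphi)$ equals $\delta e^{-M(t-t_0)}z$ times
\[
-Mz^2+6z\big(-NQ+2N|\zeta|^2+X''\cdot\zeta+\tr\oa\big)-24\,\oa\zeta\cdot\zeta.
\]
Choose $N$ so that $Nr^2/32\geq|X''|+\tr\oa$ where $z>0$. The last display is then nonpositive where $0<z\leq\min\{r^2/32,2\lambda/N\}$. For large $M$, it is nonpositive for all larger $z$ too. Thus $f\geq\varphi$, and evaluating at $(\bar t,\bar x,\bar v)$, where $Q=0$, proves \eqref{e:spread}.

\emph{Step 4: spreading in $x$.} We may assume $r_0\leq1$. Given $x$, take $(x_*,v_*)$ as in Definition \ref{d:solution}, and let $\tau_1=\min\{\tau_0(r_0,R_0),t_*/3\}$. By Step 3, for each $S\geq1$ we have $f(\tau_1)\geq\delta_1(S)>0$ on $B_{r_0/8}(x_*)\times B_S$. Apply \eqref{e:persist} from time $\tau_1$, with $v_0=0$, $s=S$, and $t=\tau_2:=4R_0/S$. The last term in \eqref{e:persist} is $O(1/S)$, and the velocity $w=(x-x_*)/\tau_2$ satisfies $|w|\leq S/4$. Fixing $S$ large, we get $\tau_2\leq t_*/3$ and
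\[
f(\tau_1+\tau_2)\geq\delta_1/2\quad\text{on }B_{r_0/64}(x)\times B_{r_0/64}(w).
\]
Now apply Step 3 once more. Since $x$ was arbitrary, we find $t_0<t_1\leq t_*$ and $\delta_2>0$ such that $f\geq\delta_2$ in $[t_0,t_1]\times\R^d\times B_2$.

\emph{Step 5: large velocities.} By Lemma \ref{l:elliptic}, $\oa\gtrsim\br v^\gamma\Id$ for $t\in[t_0,t_1]$. Let $\varphi=\delta_2\exp(-M|v|^k/(t-t_0))$ in $\{|v|\geq1\}$. Since $\gamma+2k-2=k$ and $t-t_0\leq1$,
\[
Y\varphi-\tr(\oa D^2\varphi)\leq\big(CM-C^{-1}M^2\big)\frac{|v|^k}{(t-t_0)^2}\,\varphi\leq0
\]
for large $M$. Also, $\varphi\leq f$ on $\{|v|=1\}$, and $\varphi\to0$ uniformly as $t\to t_0$. Hence $f(t_1)\geq\varphi(t_1)$ for $|v|\geq1$. Together with Step 4, this gives the lower bound in \eqref{e:start}.
\end{proof}

\end{document}
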